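# Sharp criteria for the deficiency indices of symmetric first order systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesch and Malamud gave two sufficient conditions for a symmetric system $Jy'+By=\lambda Hy$ to have minimal deficiency indices, and asked for a gauge invariant necessary and sufficient condition. We show that their integral test becomes an exact, gauge invariant formula for both indices once $H$ may be corrected by a Riccati term. We replace each of their two theorems by a bound covering all intermediate indices, and prove that these bounds are attained for every choice of leading coefficients and weight. We also classify all complex $2\times2$ systems by an explicit series.

## 1. Setting and known results

Consider on $[0,\infty)$ the $n\times n$ system
$$Jy'+By=\lambda Hy.\tag{1}$$
Here $J=-J^*$ is invertible and locally absolutely continuous, $B,H\in L^1_{\rm loc}$, $B-B^*=J'$, and $H\ge0$.

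Let $\mathcal N_\pm$ be the dimension of the space of solutions for $\lambda=\pm i$ with $\int_0^\infty y^*Hy<\infty$. Let $\kappa_\pm$ be the numbers of positive and negative eigenvalues of $iJ$, and put
$$e_\pm=\mathcal N_\pm-\kappa_\pm .$$
Then $0\le e_\pm\le\kappa_\mp$. We call (1) *minimal* if $e_+=e_-=0$.

The system is *definite* if no nonzero solution satisfies $Hy=0$ a.e. In that case $\mathcal N_\pm$ are the deficiency indices of the minimal relation [LM, Prop. 2.19]. A system on $\mathbb R$ that is definite on both half-lines is essentially self-adjoint exactly when it is minimal at both ends [LM, Prop. 5.4]. Our theorems do not assume definiteness.

The main results of [LM] on deficiency indices are the following.

**(A) The integral test** [LM, Thms. 3.2, 5.2]. Put $c=\|H^{-1/2}JH^{-1/2}\|$, with $c=\infty$ where $H$ is singular. If $\int_0^\infty dx/c=\infty$, then (1) is minimal.

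**(B) The Titchmarsh–Sears theorem** [LM, Thm. 5.6]. After a change of variables, the systems treated there are
$$u'=Cu+Av,\qquad v'=(V-\lambda W)u-C^*v,\tag{2}$$
with locally integrable $m\times m$ coefficients, $A,W\ge0$ and $V=V^*$. This is (1) with $J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}$ and $H=\operatorname{diag}(W,0)$.

Let $\sigma_1\le\dots\le\sigma_m$ be the square roots of the eigenvalues of $AW$, and let $\tilde\sigma=\min(1,\sigma_1)$. Suppose that $V\ge-qW$, where $q\ge1$ and $\int_0^\infty\tilde\sigma q^{-1/2}=\infty$. If $q$ is nondecreasing, or is absolutely continuous with $|(q^{-1/2})'|\le \text{const}\cdot\tilde\sigma$, then (2) is minimal.

**(C) Maximal indices and $2\times2$ systems.** Let $\Phi_0$ be the fundamental matrix of (1) at $\lambda=0$ with $\Phi_0(0)=I$, and put
$$\Omega(a,b)=\int_a^b\Phi_0^*H\Phi_0 .$$
A definite system has $\mathcal N_+=\mathcal N_-=n$ if and only if $\Omega(0,x)$ is bounded [LM, Thm. 5.14, Cor. 5.17]. For $n=2$ the remaining definite systems are minimal, provided $\int_0^\infty\operatorname{tr}J^{-1}H$ converges [LM, Cor. 5.28]. This extends theorems of Kac–Krein and de Branges. It is false without the trace condition [LM, Ex. 5.30].

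In [LM, §2] it is stated as an open problem to find a necessary and sufficient, and hence gauge invariant, criterion for essential self-adjointness.

The closest other results known to me are these.

- The numbers $e_\pm$ are the inertia indices of the boundary form on the maximal domain; see [AMM]. This description gives no test on the coefficients.
- Mirzoev and Safonova [MS] characterize non-maximality, though not minimality, for matrix Sturm–Liouville operators by a series built from the Cauchy function.
- Many sufficient conditions refine the Titchmarsh–Sears theorem. They include those of Levinson [L] and Read [R], and the interval criteria of Hartman, Ismagilov and Patula–Waltman; see [PW, MS].
- For $J=iI$, $B=0$ and real $H$, minimality means asymptotic stability of $y'=-Hy$. Here a sufficient condition of Praly and Barabanov–Ortega is sharp for classes of $H$, but is not necessary for an individual $H$; see [CMP].
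- Bessonov and Denisov [BD] characterize the Szegő class of real $2\times2$ canonical systems by a series of determinants.

## 2. New results

Put $G=-iJ$ and $p_\pm=\kappa_\mp$, so that $G$ has $p_+$ positive and $p_-$ negative eigenvalues. For $Q\ge0$, the eigenvalues of $G^{-1}Q$ can be listed as
$$-\mu^-_{p_-}(Q)\le\dots\le-\mu_1^-(Q)\le0\le\mu_1^+(Q)\le\dots\le\mu^+_{p_+}(Q).$$
For a locally integrable function $Q(x)\ge0$ define
$$d_\pm(Q)=\#\Big\{j:\int_0^\infty\mu_j^\pm(Q(x))\,dx<\infty\Big\}.$$
Since $1/c$ is the smallest of the numbers $\mu_j^\pm(H)$, the hypothesis of (A) implies $d_\pm(H)=0$.

### An exact formula

Write $J^{-*}=(J^{-1})^*$. Call a locally absolutely continuous matrix function $P\ge0$ *admissible* if
$$H_P:=H-P'+PJ^{-1}B+B^*J^{-*}P-PJ^{-1}HJ^{-*}P\ \ge\ 0\quad\text{a.e.}$$
In particular $P=0$ is admissible, and then $H_P=H$.

**Theorem 1.** *For every system (1),*
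$$\mathcal N_\pm=\kappa_\pm+\min_{P\ \rm admissible}d_\pm(H_P),$$
*and one $P$ attains both minima. In particular, (1) is minimal if and only if $d_+(H_P)=d_-(H_P)=0$ for some admissible $P$.*

This criterion is gauge invariant (§3), so it answers the question of [LM]. It is of Lyapunov type. A proposed $P$ can be checked without solving any differential equation, but I do not claim a closed form for an optimal $P$. Theorems 2–6 involve no unknown auxiliary function.

For example, [LM, Ex. 5.33] shows that (A) is not necessary by taking $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $B=0$ and $H=\operatorname{diag}((1+x)^{-4},1)$. The choice $P=\operatorname{diag}(\frac1{2(1+x)},0)$ gives $H_P=H+\operatorname{diag}(\frac1{4(1+x)^2},0)$. Hence $\mu_1^\pm(H_P)\ge\frac1{2(1+x)}$, and the system is minimal.

### The optimal form of (A)

**Theorem 2.** *Fix $J$ and $H$. Then $\mathcal N_\pm\le\kappa_\pm+d_\pm(H)$ for every $B$. There is a $B$ for which equality holds for both signs.*

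Thus (1) is minimal for all $B$ if and only if $d_\pm(H)=0$. Unlike (A), this can happen when $H$ is singular everywhere. Take $G=\operatorname{diag}(1,-1)$ and $H=\operatorname{diag}(1_E,1-1_E)$, where $E$ and its complement have infinite measure.

### The optimal form of (B)

Fix $A$, $W$ and a measurable $q\ge1$. Set $q=1$ where $W=0$; this does not affect the condition $V\ge-qW$. Define
$$w_j(x)=\operatorname*{ess\,inf}_{t\ge0}\Big(q(t)^{-1/2}+\Big|\int_x^t\sigma_j\Big|\Big),\qquad d=\#\Big\{j:\int_0^\infty\sigma_jw_j<\infty\Big\}.$$

**Theorem 3.** *For all $C$ and all $V\ge-qW$, system (2) satisfies $\mathcal N_\pm\le m+d$. For each sign, equality holds for some $C$ and some $V\ge-qW$.*

No regularity of $q$ is required. The upper bound for $d=0$ is a criterion of Levinson's type and contains (B). The new points are the bounds on intermediate indices and the converse. For example, if $A=I$, $W=\operatorname{diag}((1+x)^{-2a_i})$ and $q=(1+x)^{2b}$ with $b\ge0$, then $d=\#\{i:a_i+b>1\}$.

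The converse in Theorem 3 uses the freedom in $C$. For the classical equation, where $C=0$ and $A=W=I$, the exact answer is as follows.

**Theorem 4.** *Let $0\le q\in L^1_{\rm loc}$, and let $z_0<z_1<\cdots$ be the zeros of a real solution $\phi\not\equiv0$ of $\phi''+q\phi=0$. The equation $-u''+Vu=\lambda u$ is minimal for every Hermitian $m\times m$ potential $V\ge-qI$ if and only if there are finitely many zeros or $\sum(z_{k+1}-z_k)^2=\infty$. Otherwise some scalar $V\ge-q$ gives $\mathcal N_\pm=2m$.*

The sufficiency is an interval criterion of the classical kind. The new part is the necessity.

### Explicit criteria for an individual system

In the next theorem the numbers $\mu_j^\pm$ are computed with $G(0)$.

**Theorem 5.** *Let $x_k\uparrow\infty$ and $\Omega_k=\Omega(x_k,x_{k+1})$. Assume that the eigenvalues of $G(0)^{-1}\Omega_k$ are bounded uniformly in $k$. Fix a sign and $1\le j\le p_\pm$. If $e_\pm\ge j$, then*
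$$\sum_k\mu_j^\pm(\Omega_{k-1}+\Omega_k)<\infty .$$
*The converse holds if, for some $\gamma>0$ and all large $k$, at most $j$ eigenvalues of $G(0)^{-1}\Omega_k$, counted with multiplicity, lie in $(-\gamma,\gamma)$.*

For $n=2$ no side conditions are needed.

**Theorem 6.** *Let $n=2$ and $\tau(x)=\int_0^x|\operatorname{tr}J^{-1}H|$.*

1. *If $\Omega(0,x)$ is bounded, then $\mathcal N_\pm=2$.*
2. *If $\Omega(0,x)$ is unbounded and $\tau$ is bounded, then (1) is minimal.*
3. *If $\tau$ is unbounded, choose $x_k$ with $\tau(x_k)=k$. Then (1) is minimal if and only if*
$$\sum_k\det\Omega(x_k,x_{k+2})=\infty.\tag{3}$$
*If the series converges, then $e_++e_-=1$. When $G$ is indefinite, the sign with $e_\pm=1$ is the one for which $\int_0^x\operatorname{tr}G^{-1}H\to\mp\infty$.*

Parts 1 and 2 are essentially (C). Part 3 completes the classification.

The form of (3) was suggested by [BD]. Take $J$ as in (2) with $m=1$, $B=0$, a real $H_0\ge0$, and $H=\frac12(H_0+\sqrt{\det H_0}\,G)$. Then the series in (3) is one quarter of their Szegő series.

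For $J=iI$ and $B=0$, Theorem 6 decides asymptotic stability of every planar system $y'=-Hy$. For instance, let $H=(1+x)^\beta\xi\xi^*$ with $\xi=(\cos x,\sin x)^T$ and $\beta\ge0$. The terms of (3) are comparable to $k^{-2\beta/(1+\beta)}$, so the system is minimal exactly when $\beta\le1$. In particular, no exact criterion can be monotone in $H$.

## 3. Preliminaries

A gauge transformation $y=U\tilde y$ replaces $(J,B,H)$ by $(U^*JU,\ U^*JU'+U^*BU,\ U^*HU)$. If $P$ is replaced by $U^*PU$, substitution shows that $H_P$ becomes $U^*H_PU$. So $e_\pm$, admissibility and $\mu_j^\pm(H_P)$ are invariant. The matrices $\Omega(a,b)$ and $G(0)$ undergo the same constant congruence.

Taking $U=\Phi_0$ gives the *canonical gauge*, in which $J$ is constant and $B=0$. Replacing $(J,B)$ by $(-J,-B)$ interchanges the signs $\pm$ and leaves $H_P$ unchanged.

**Lemma 7.** *For $Q\ge0$,*
$$\mu_j^\pm(Q)=\inf\{\|X^*QX\|:\ X\in\mathbb C^{n\times j},\ X^*GX=\pm I_j\}.$$

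*Proof.* For $Q>0$, simultaneous diagonalization gives $T$ with
$$T^*GT=\operatorname{diag}(I_{p_+},-I_{p_-}),\qquad T^*QT=\operatorname{diag}(\mu_1^+,\dots,\mu_{p_+}^+,\mu_1^-,\dots,\mu^-_{p_-}).\tag{4}$$
Use these coordinates and take the sign $+$. The first $j$ basis vectors give the value $\mu_j^+$. The range of any competitor $X$ contains a vector $\xi\ne0$ whose first $j-1$ coordinates vanish, and then $\xi^*Q\xi\ge\mu_j^+\xi^*G\xi$. For general $Q$, apply this to $Q+\varepsilon I$ and let $\varepsilon\downarrow0$. ∎

Consequently $\mu_j^\pm$ is monotone in $Q$, and $\mu_1^\pm$ is superadditive. Also, for $\gamma>0$,
$$\pm X^*GX\ge \gamma I_j\quad\Longrightarrow\quad\operatorname{tr}X^*QX\ge \gamma\,\mu_j^\pm(Q).\tag{5}$$

A *$(\pm,j)$-frame* is a locally absolutely continuous $n\times j$ matrix function $F$ on some $[a,\infty)$ such that, for some measurable $F_1$,
$$JF'+BF=HF_1,\qquad\int_a^\infty\operatorname{tr}(F^*HF+F_1^*HF_1)<\infty,\qquad F^*GF\to\pm I_j .$$
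We have $(F^*GF)'=-i(F^*HF_1-F_1^*HF)$. So the first two conditions imply that $F^*GF$ has a limit, and any positive or negative definite limit can be normalized to $\pm I_j$.

**Lemma 8.** *We have $e_\pm\ge j$ if and only if there is a $(\pm,j)$-frame whose columns solve (1) with $\lambda=\pm i$.*

*Proof.* This is the usual Weyl disc argument. Let $\Phi$ be the fundamental matrix at $\lambda=i$ with $\Phi(0)=I$. Then
$$\Gamma(x)=\Phi^*G\Phi=G(0)+2\int_0^x\Phi^*H\Phi$$
is nondecreasing. The space $E$ of vectors $\xi$ with $\xi^*\Gamma\xi$ bounded has dimension $\mathcal N_+$. Let $\Gamma_\infty$ be the limit form on $E$.

The lowest $\mathcal N_+$ eigenvalues of $\Gamma(x)$ increase to those of $\Gamma_\infty$, and the others increase to $+\infty$. Indeed, min–max gives one inequality. For the other, suppose the $k$-th eigenvalue stays $\le M$. The nested compact sets of $k$-dimensional subspaces on which $\Gamma(x)\le M$ then have a common element, and it lies in $E$.

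Each $\Gamma(x)$ has $p_-$ negative and $p_+$ positive eigenvalues. Hence $\Gamma_\infty$ has exactly $\mathcal N_+-p_-=e_+$ positive eigenvalues, which is the assertion. ∎

## 4. Proof of Theorem 1

Use the canonical gauge, in which $H_P=H-P'-PG^{-1}HG^{-1}P$.

**Step 1: the upper bound.** Suppose $Jf'=Hg$. The inequality $2\operatorname{Re}h^*Hg\le h^*Hh+g^*Hg$, with $h=J^{-*}Pf$, gives
$$f^*H_Pf+(f^*Pf)'\le f^*Hf+g^*Hg .$$
Let $P$ be admissible and let $F$ be a $(\pm,j)$-frame. Integrate this inequality for each column of $F$. Since $P\ge0$, we get $\int^\infty\operatorname{tr}F^*H_PF<\infty$. By (5),
$$\text{a }(\pm,j)\text{-frame exists}\quad\Longrightarrow\quad d_\pm(H_P)\ge j.\tag{6}$$
Lemma 8 now gives $e_\pm\le d_\pm(H_P)$.

**Step 2: solutions of the Riccati equation.** Given $a\ge0$ and $\varepsilon>0$, we construct $P>0$ on $[a,\infty)$ with
$$H_P=0,\qquad P(a)\le\varepsilon I,\qquad\liminf_{x\to\infty}\mu_j^\pm(P(x))\ge1\quad(j>e_\pm).\tag{7}$$
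Redefine $H=\varepsilon I$ on $[a-1,a]$ and work on $[a-1,\infty)$. This does not change $e_\pm$. Let
$$\Phi_\pm'=\pm G^{-1}H\Phi_\pm,\qquad \Phi_\pm(a-1)=I.$$
These are the fundamental matrices at $\lambda=\pm i$, and $\Phi_+^*G\Phi_-=G$. Put $K=\Phi_++\Phi_-$ and $L=\Phi_+-\Phi_-$. Then
$$K^*GL=2\int_{a-1}^x(\Phi_+^*H\Phi_++\Phi_-^*H\Phi_-)>0\qquad(x>a-1).$$
So $K$ is invertible, and $P:=GLK^{-1}>0$ for $x>a-1$. From $K'=G^{-1}HL$ and $L'=G^{-1}HK$ we get $H_P=0$. Since $P(a-1)=0$ and $P'\le H$, we have $P(a)\le\varepsilon I$.

Put $Q(x)=2\int_{a-1}^x\Phi_+^*H\Phi_+$. We claim that $\mu_j^+(Q(x))\to\infty$ for $j>e_+$. Otherwise there are $M$ and matrices $X_x$ with $X_x^*GX_x=I_j$ and $X_x^*Q(x)X_x\le M$. They are bounded, because $Q(x)\ge Q(a)>0$. A limit point $X$ satisfies $X^*GX=I_j$ and $X^*Q(x)X\le M$ for all $x$. After normalization $\Phi_+X$ is a $(+,j)$-frame, contrary to Lemma 8.

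Finally, $\Phi_-^{-1}\Phi_+=G^{-1}\Phi_+^*G\Phi_+=I+G^{-1}Q$. Therefore
$$G^{-1}P=\Phi_-\,G^{-1}Q\,(2I+G^{-1}Q)^{-1}\Phi_-^{-1}.$$
By the claim, at least $p_+-e_+$ eigenvalues of $G^{-1}P$ tend to $1$. This proves (7) for the sign $+$. Replacing $G$ by $-G$ leaves $P$ unchanged and gives the sign $-$.

**Step 3: gluing.** Let $P_0$ satisfy (7) with $a=a_0=0$. Given $P_{k-1}$, choose $a_k\ge a_{k-1}+2$ such that $\mu_j^\pm(P_{k-1})\ge\frac12$ on $[a_k,\infty)$ for $j>e_\pm$. By Step 2 and continuity, there is $P_k$ satisfying (7) on $[a_k,\infty)$ with $P_k\le\frac12P_{k-1}$ on some interval $[a_k,a_k+\delta_k]$, where $0<\delta_k\le1$.

On that interval put
$$P=(1-t)P_{k-1}+tP_k,\qquad t=(x-a_k)/\delta_k.$$
Put $P=P_0$ on $[0,a_1]$ and $P=P_k$ on $[a_k+\delta_k,a_{k+1}]$; there $H_P=0$. The map $P\mapsto PG^{-1}HG^{-1}P$ is convex in the matrix order. So on $[a_k,a_k+\delta_k]$,
$$H_P\ge\delta_k^{-1}(P_{k-1}-P_k)\ge(2\delta_k)^{-1}P_{k-1}.$$
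Thus $P$ is admissible. For $j>e_\pm$, each of these intervals contributes at least $\frac14$ to $\int\mu_j^\pm(H_P)$. Hence $d_\pm(H_P)\le e_\pm$ for both signs. ∎

Applying (6) to this $P$, we recover the description by the boundary form in the version needed below:
$$e_\pm\ge j\iff\text{a }(\pm,j)\text{-frame exists}.\tag{8}$$

## 5. Proof of Theorem 2

**Lemma 9.** *Let $\mathcal G$ be a connected matrix Lie group and $\Delta$ a compact interval. Let $\varphi:\Delta\times\mathcal G\to[0,\infty)$ be measurable in $x$, continuous in $T$, and dominated by an integrable function of $x$ on each compact subset of $\mathcal G$. For every $\varepsilon>0$ there is a Lipschitz path $T:\Delta\to\mathcal G$ with prescribed end values such that*
$$\int_\Delta\varphi(x,T(x))\,dx\le\int_\Delta\inf_{T\in\mathcal G}\varphi(x,T)\,dx+\varepsilon .$$

*Proof.* Let $(T_i)$ be dense in $\mathcal G$. By dominated convergence, $\int\min_{i\le N}\varphi(x,T_i)\to\int\inf_T\varphi$. So a measurable function with finitely many values achieves the bound with $\varepsilon/3$.

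Change it on a set of small measure to get a step function with the same values. Then join consecutive values, and the end values, by fixed smooth paths traversed on short intervals. By the domination hypothesis, each of these two changes can be made to cost less than $\varepsilon/3$. ∎

The inequality in Theorem 2 is Theorem 1 with $P=0$.

For sharpness, apply a gauge transformation that makes $G=\operatorname{diag}(I_{p_+},-I_{p_-})$. Let $\mathcal G=\{T:T^*GT=G\}$, which is connected. Let the columns of $\Pi$ be the first $d_+(H)$ positive and the first $d_-(H)$ negative basis vectors, and put $\varphi(x,T)=\operatorname{tr}\Pi^*T^*H(x)T\Pi$. Applying (4) to $H+\varepsilon I$ gives
$$\inf_T\varphi(\cdot,T)\le\sum_{j\le d_+(H)}\mu_j^+(H)+\sum_{j\le d_-(H)}\mu_j^-(H)\ \in L^1(0,\infty).$$
Use Lemma 9 on each $[k,k+1]$, with end values $I$ and error $2^{-k}$. This yields a locally Lipschitz $T$ with $\int_0^\infty\varphi(x,T(x))\,dx<\infty$.

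Since $T^*JT=J$, the matrix $B=-JT'T^{-1}$ is Hermitian. We have $JT'+BT=0$. So the columns of $T\Pi$ form a $(+,d_+(H))$-frame and a $(-,d_-(H))$-frame. Now apply (8). ∎

## 6. Proof of Theorem 3

The function $w_j$ is the largest locally absolutely continuous $w\ge0$ satisfying
$$|w'|\le\sigma_j,\qquad w\le q^{-1/2}\quad\text{a.e.}\tag{9}$$
The first inequality and the maximality follow directly from the definition. For the second, note that for a.e. $t$ we have $w_j(x)\le q(t)^{-1/2}+|\int_x^t\sigma_j|$ for all rational $x$, and let $x\to t$.

In particular $w_1\le\dots\le w_m\le1$, so $\int\sigma_jw_j<\infty$ exactly when $j\le d$. Under the derivative hypothesis of (B), a constant multiple of $q^{-1/2}$ satisfies (9) with $j=1$, so $d=0$. The monotone case of (B) is reduced to that one in [LM].

**Lemma 10.** (i) *If $X,Y\in\mathbb C^{m\times j}$ and $|X^*Y\zeta|\ge\frac12|\zeta|$ for all $\zeta$, then*
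$$\sigma_j^2\le4\operatorname{tr}(X^*WX)\operatorname{tr}(Y^*AY).$$

(ii) *Let $\Pi$ consist of the first $d$ columns of $I_m$, where $d\ge1$. For $T\in GL_m(\mathbb C)$ put $X=T\Pi$ and $\hat X=T^{-*}\Pi$. For every $\alpha>0$,*
$$\inf_T\big(\alpha^{-1}\operatorname{tr}X^*WX+\alpha\operatorname{tr}\hat X^*A\hat X\big)\le2d\,\sigma_d .$$

*Proof.* By adding $\varepsilon I$ we may assume $A,W>0$.

(i) Replacing $(X,Y,W,A)$ by $(T^{-1}X,T^*Y,T^*WT,T^{-1}AT^{-*})$, we may assume $W=I$ and $A=\operatorname{diag}(\sigma_i^2)$. Choose a unit vector $\zeta$ such that the first $j-1$ coordinates of $Y\zeta$ vanish. Then $|A^{1/2}Y\zeta|\ge\sigma_j|Y\zeta|$ and $\|X\|\,|Y\zeta|\ge\frac12$.

(ii) Choose $T$ with $T^*WT=\alpha\operatorname{diag}(\sigma_i)$ and $T^{-1}AT^{-*}=\alpha^{-1}\operatorname{diag}(\sigma_i)$. ∎

### The upper bound

Suppose $e_\pm\ge j$. For $F=\binom XY$ we have $F^*GF=-2\operatorname{Im}Z$, where $Z=X^*Y$. By Lemma 8 there is an $m\times j$ matrix solution $(X,Y)$ of (2) at $\lambda=\pm i$ with
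$$\operatorname{Im}Z\to\mp I_j,\qquad h:=\operatorname{tr}X^*WX\in L^1.$$
Since $\lambda$ is purely imaginary, $R=\operatorname{Re}Z$ satisfies $R'=Y^*AY+X^*VX$.

Introduce the Prüfer-type angle $\Theta=\operatorname{tr}\arctan R$, so that $|\Theta|\le j\pi/2$. Put $K=(I+R^2)^{-1/2}$ and $k=\operatorname{tr}(YK)^*A(YK)$. As $0\le K\le I$,
$$\Theta'=\operatorname{tr}KR'K\ge k-qh .$$
The matrix $(R\mp iI)K$ is unitary and differs from $X^*YK$ by $o(1)$. So Lemma 10(i) gives $\sigma_j^2\le4hk$ on some $[a,\infty)$.

Write $w=w_j$ and $L(x)=\int_a^x\sigma_jw$. Integration by parts and (9) give
$$\int_a^xw^2k\le[w^2\Theta]_a^x-2\int_a^xww'\Theta+\int_a^xh\le j\pi(1+L(x))+\|h\|_1 .$$
By the Cauchy–Schwarz inequality,
$$L(x)^2\le4\|h\|_1\big(j\pi(1+L(x))+\|h\|_1\big).$$
So $L$ is bounded, and $j\le d$.

### Sharpness

Assume $d\ge1$, and write $\sigma=\sigma_d$, $w=w_d$. For a locally Lipschitz path $T$ in $GL_m(\mathbb C)$, define $X,\hat X$ as in Lemma 10(ii). Put $h=\operatorname{tr}X^*WX$ and $r=\operatorname{tr}\hat X^*A\hat X$.

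We will find such a path, a locally absolutely continuous Hermitian $d\times d$ function $R$, and a locally bounded $\tilde q$ with $0\le\tilde q\le q$, such that
$$h\in L^1,\qquad\|R\|\le1,\qquad R'\ge2rI-\tilde q\,X^*WX.\tag{10}$$

**Why (10) suffices.** Put $Y=\hat X(R\mp iI)$. Then $X^*Y=R\mp iI$ and $Y^*AY\le2rI$. Hence
$$D:=R'-Y^*AY+\tilde qX^*WX\ge0.$$
Let $X^\dagger=(X^*X)^{-1}X^*$, and define $Y^\dagger$ in the same way. Put
$$V=-\tilde qW+(X^\dagger)^*DX^\dagger\ge-qW,\qquad M=X'-AY,\qquad N=VX-Y'.$$
Then $(Y^*X)'=R'=Y^*AY+X^*VX$, which says that $Y^*M=N^*X$. It follows that
$$C=MX^\dagger+(Y^\dagger)^*N^*(I-XX^\dagger)$$
satisfies $CX=M$ and $C^*Y=N$. Both $C$ and $V$ are locally integrable.

So $F=\binom XY$ solves (2) at $\lambda=0$, is square integrable with respect to $H$, and has $F^*GF=\pm2I_d$. By (8), $e_\pm\ge d$.

**Construction when $\int\sigma<\infty$.** Lemmas 9 and 10(ii), used on unit intervals with summable errors, give a path with $h+r\in L^1$. Multiply $T$ by a large constant so that $\int_0^\infty r\le\frac12$. Take $\tilde q=0$ and $R=2(\int_0^xr)I$.

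**Construction when $\int\sigma=\infty$.** We first partition the half-line. Let $x_1=0$. Given $x_k$, let $\Delta(\ell)$ be the shortest interval starting at $x_k$ with $\int_{\Delta(\ell)}\sigma=\ell$. Let $\ell_k$ be the least number of the form $\ell=2^\nu/k$, $\nu=0,1,\dots$, such that
$$\ell^2\operatorname*{ess\,sup}_{\Delta(\ell)}q\ge1.$$
Put $\Delta_k=[x_k,x_{k+1}]=\Delta(\ell_k)$. Since $\sum\ell_k=\infty$, we have $x_k\to\infty$.

If $\nu\ge1$, then $q^{-1/2}>\ell_k/2$ a.e. on $\Delta(\ell_k/2)=[x_k,x']$. The function $\min(\int_{x_k}^x\sigma,\int_x^{x'}\sigma)$, extended by zero, then satisfies (9), so it is at most $w$. In all cases we obtain $\ell_k^2\le k^{-2}+16\int_{\Delta_k}\sigma w$. Therefore
$$\sum_k\ell_k^2<\infty.\tag{11}$$

Fix $k$ and write $\ell=\ell_k$. The set
$$S=\{x\in\Delta_k:\ q(x)>(2\ell^2)^{-1},\ W(x)\ne0\}$$
has positive measure. If $2\ell^2\le1$, this follows from the choice of $\ell$, because $q=1$ where $W=0$. If $2\ell^2>1$, it follows from $\int_{\Delta_k}\sigma>0$.

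Choose distinct points $t_1,\dots,t_d\in S$, interior to $\Delta_k$, that are Lebesgue points of $W$ and of $1_SW$. Choose vectors $\xi_i$ with $\xi_i^*W(t_i)\xi_i=\ell^2$. Let $T_i$ be an invertible matrix close to the matrix whose $i$-th column is $\xi_i$ and whose other columns vanish. We take it so close that
$$\tfrac34\ell^2I\le\sum_i\Pi^*T_i^*W(t_i)T_i\Pi\le\tfrac32\ell^2I.\tag{12}$$

Put $T=\delta^{-1/2}T_i$ on $[t_i,t_i+\delta]$, and let $E$ be the union of these intervals. On $\Delta_k$ set $\tilde q=(2\ell^2)^{-1}1_{E\cap S}$. As $\delta\to0$, both $\int_EX^*WX$ and $\int_{E\cap S}X^*WX$ tend to the sum in (12), while $\int_Er\to0$. So for small $\delta$,
$$\tfrac14I\le\Sigma:=\int_{\Delta_k}\tilde qX^*WX\le I,\qquad\int_Eh\le2d\ell^2,\qquad\int_Er\le\tfrac1{40}.$$

Extend $T$ to $\Delta_k$, with $T=I$ at both ends, by Lemmas 9 and 10(ii) with $\alpha=30d\ell$. We can arrange that $\int_{\Delta_k\setminus E}(\alpha^{-1}h+\alpha r)\le3d\ell$. Then
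$$\int_{\Delta_k}r\le\tfrac18,\qquad\int_{\Delta_k}h\le92d^2\ell^2 .$$
The constant matrix $D_0=|\Delta_k|^{-1}\big(\Sigma-2(\int_{\Delta_k}r)I\big)$ is therefore nonnegative. Define
$$R(x)=\int_{x_k}^x(2rI+D_0)-\int_{x_k}^x\tilde qX^*WX\qquad(x\in\Delta_k).$$
Both integrals increase from $0$ to $\Sigma$. So $\|R\|\le1$, and $R$ vanishes at both ends of $\Delta_k$. The pieces fit together, and (11) gives $h\in L^1$. This proves (10). ∎

## 7. Proof of Theorem 4

**Sufficiency.** Suppose the equation is not minimal for some $V\ge-qI$. By Lemma 8 there is a solution $u\in L^2$, at $\lambda=i$ or $\lambda=-i$, with $|\operatorname{Im}u^*u'|\ge1$ on some $[a,\infty)$. There $\rho=|u|$ is positive and $|u'|^2\ge\rho'^2+\rho^{-2}$. Hence
$$\rho\rho''=|u'|^2-\rho'^2+u^*Vu\ge\rho^{-2}-q\rho^2 .$$
Let $\Delta\subset[a,\infty)$ be a compact interval with no zero of $\phi$ in its interior, and let $\chi=\operatorname{dist}(\cdot,\partial\Delta)$. Jacobi's inequality gives
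$$0\le\int_\Delta\big((\chi\rho)'^2-q\chi^2\rho^2\big)=\int_\Delta\big(\rho^2-\chi^2(\rho\rho''+q\rho^2)\big)\le\int_\Delta\big(\rho^2-\chi^2\rho^{-2}\big).$$
By the Cauchy–Schwarz inequality, $|\Delta|^2/4=\int_\Delta\chi\le\int_\Delta\rho^2$. Thus $\phi$ has infinitely many zeros, and $\sum(z_{k+1}-z_k)^2<\infty$.

**Necessity.** Suppose there are infinitely many zeros and this series converges. For $k\ge1$, let $t_k$ maximize $|\phi|$ on $[z_k,z_{k+1}]$. Put $\phi_k=\phi/\phi(t_k)$ on that interval and $\phi_k=0$ elsewhere.

Let $\psi_k$ solve $\psi''+q\psi=0$ with $\psi(t_k)=0$ and $\psi'(t_k)=1$ between the two zeros of this solution adjacent to $t_k$. Put $\psi_k=0$ elsewhere. By Sturm's separation theorem,
$$[z_k,z_{k+1}]\subset\operatorname{supp}\psi_k\subset[z_{k-1},z_{k+2}].$$
Since $q\ge0$, concavity gives $|\psi_k|\le L_k:=z_{k+2}-z_{k-1}$. Define
$$\rho^2=\sum_{k\ge1}\big(L_k\phi_k^2+L_k^{-1}\psi_k^2\big).$$
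Then $\int\rho^2\le2\sum L_k^2<\infty$. On $[z_1,\infty)$ we have $\rho>0$. Also $\rho'$ is locally absolutely continuous there, because each function was cut off at its zeros.

Locally $\rho=|\mathbf u|$, where the real vector $\mathbf u$ has components $L_k^{1/2}\phi_k$ and $L_k^{-1/2}\psi_k$. Off a discrete set $\mathbf u''=-q\mathbf u$, so
$$\rho''=-q\rho+\rho^{-3}\big(|\mathbf u|^2|\mathbf u'|^2-(\mathbf u\cdot\mathbf u')^2\big).$$
The bracket is the sum of the squared Wronskians of pairs of components. It is at least $1$, since $\phi_k$ and $\psi_k$ have Wronskian $1$ on $(z_k,z_{k+1})$.

Hence $V=\rho''/\rho-\rho^{-4}\ge-q$ on $[z_1,\infty)$. Put $V=0$ on $[0,z_1)$. By the classical amplitude–phase substitution, the functions $\rho\exp(\pm i\int\rho^{-2})$ solve $-u''+Vu=0$ on $[z_1,\infty)$. So all solutions at $\lambda=0$ are in $L^2$. By (8), the potential $VI_m$ gives $\mathcal N_\pm=2m$. ∎

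## 8. Proofs of Theorems 5 and 6

Use the canonical gauge. Write $[\xi]=\xi^*G\xi$ and $\|f\|_\Delta^2=\int_\Delta f^*Hf$.

**Lemma 11.** *Let $Jf'=Hg$ on a compact interval $\Delta$. Let $\Omega=\int_\Delta H$, and let $\Lambda$ be the spectral radius of $G^{-1}\Omega$. For every $x\in\Delta$,*
$$\Big|\,|\Omega^{1/2}f(x)|-\|f\|_\Delta\Big|\le\sqrt n\,\Lambda\,\|g\|_\Delta .$$

*Proof.* For all $\zeta$ and all $t\in\Delta$ we have $|\zeta^*\int_x^tHg|\le|\Omega^{1/2}\zeta|\,\|g\|_\Delta$. So $f(t)-f(x)=J^{-1}\Omega^{1/2}\eta(t)$ with $|\eta(t)|\le\|g\|_\Delta$. Therefore
$$\|f-f(x)\|_\Delta^2\le\|g\|^2_\Delta\operatorname{tr}\big(\Omega^{1/2}G^{-1}\Omega G^{-1}\Omega^{1/2}\big)\le n\Lambda^2\|g\|_\Delta^2 .$$
The triangle inequality finishes the proof. ∎

### Proof of Theorem 5

Take the sign $+$. If $e_+\ge j$, let $F$ be a $(+,j)$-frame. Apply Lemma 11 at $x_k$ to both adjacent intervals. This shows that the numbers $\operatorname{tr}F(x_k)^*(\Omega_{k-1}+\Omega_k)F(x_k)$ are summable. By (5) the series converges.

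Conversely, assume convergence and the gap condition. By Lemma 7 there are $j$-dimensional subspaces $\mathcal X_k$ on which $[\cdot]$ is positive definite, and summable numbers $\delta_k$, such that
$$\xi^*\Omega_k\xi\le\delta_k[\xi]\qquad(\xi\in\mathcal X_k\cup\mathcal X_{k+1}).\tag{13}$$

The Hermitian matrix $M_k=\Omega_k^{1/2}G^{-1}\Omega_k^{1/2}$ has the same eigenvalues as $G^{-1}\Omega_k$. For large $k$, choose $n-j$ orthonormal eigenvectors whose eigenvalues have modulus at least $\gamma$. Let $N_k$ invert $M_k$ on their span and vanish on its orthogonal complement. Then $\|N_k\|\le\gamma^{-1}$ and $N_kM_kN_k=N_k$. Hence
$$\Pi_k=G^{-1}\Omega_k^{1/2}N_k\Omega_k^{1/2}$$
is a projection of rank $n-j$, and $G\Pi_k$ is Hermitian. By (13),
$$\big|[(I-\Pi_k)\xi]-[\xi]\big|=|\xi^*\Omega_k^{1/2}N_k\Omega_k^{1/2}\xi|\le\gamma^{-1}\delta_k[\xi]\qquad(\xi\in\mathcal X_k\cup\mathcal X_{k+1}).\tag{14}$$

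Take $k_0$ so large that $\delta_k<\gamma/2$ for $k\ge k_0$. By (14), $I-\Pi_k$ maps each of $\mathcal X_k$ and $\mathcal X_{k+1}$ bijectively onto the $j$-dimensional space $\ker\Pi_k$. Starting from $\xi_{k_0}\in\mathcal X_{k_0}$, define $\xi_{k+1}\in\mathcal X_{k+1}$ by
$$(I-\Pi_k)\xi_{k+1}=(I-\Pi_k)\xi_k.$$
By (14) and the summability of $\delta_k$, the numbers $[\xi_k]$ stay between two fixed positive multiples of $[\xi_{k_0}]$. Moreover
$$\xi_{k+1}-\xi_k=G^{-1}\Omega_k^{1/2}\eta_k,\qquad\eta_k=N_k\Omega_k^{1/2}(\xi_{k+1}-\xi_k)=O(\delta_k^{1/2}).$$

On $\Delta_k=[x_k,x_{k+1}]$ let $g=i(\Omega_k^{1/2})^\dagger\eta_k$, where $\dagger$ denotes the Moore–Penrose inverse. Then $\|g\|_{\Delta_k}\le|\eta_k|$. The solution of $Jf'=Hg$ with $f(x_{k_0})=\xi_{k_0}$ satisfies $f(x_k)=\xi_k$ for all $k\ge k_0$. Lemma 11 and (13) give
$$\|f\|_{\Delta_k}^2+\|g\|^2_{\Delta_k}=O(\delta_k).$$
The construction is linear in $\xi_{k_0}$, and $\lim[f(x)]>0$ when $\xi_{k_0}\ne0$. So it yields a $(+,j)$-frame, and (8) gives $e_+\ge j$. ∎

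### Proof of Theorem 6

In Part 1, constant matrices provide frames of all possible sizes, so $e_\pm=p_\pm$. For Parts 2 and 3, we may assume by a constant gauge transformation and a change of sign that $G=I$ or $G=\operatorname{diag}(1,-1)$.

**The case $G=I$.** Here $e_-=0$ and $\tau(x)=\operatorname{tr}\Omega(0,x)$, so Part 2 is vacuous. In Part 3 we have $\operatorname{tr}\Omega_k=1$. So Theorem 5 applies, and the gap condition holds with $j=1$ and $\gamma=\frac12$. Also $1\le\mu_2^+(\Omega_{k-1}+\Omega_k)\le2$. Hence $e_+\le1$, with equality exactly when the series in (3) converges.

**The case $G=\operatorname{diag}(1,-1)$.** For an interval $\Delta$, write $\mu^\pm(\Delta)=\mu_1^\pm(\int_\Delta H)$ and $\tau(\Delta)=\int_\Delta d\tau$. Then $\det\int_\Delta H=\mu^+(\Delta)\mu^-(\Delta)$. Since $\mu^+(\Delta)-\mu^-(\Delta)=\int_\Delta\operatorname{tr}G^{-1}H$ and $\mu_1^\pm$ is superadditive,
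$$|\mu^+(\Delta)-\mu^-(\Delta)|\le\tau(\Delta)\le\mu^+(\Delta)+\mu^-(\Delta).\tag{15}$$

Suppose the system is not minimal, say $e_+=1$, and let $f$ be a $(+,1)$-frame. We claim that for some $a$,
$$\Delta\subset[a,\infty),\quad\tau(\Delta)\le1\quad\Longrightarrow\quad\mu^+(\Delta)<1,\quad\mu^-(\Delta)<2.\tag{16}$$
Otherwise, shrinking the intervals and using (15), we find intervals $\Delta$ arbitrarily far out with $\mu^+(\Delta)=1$ and $\mu^-(\Delta)\le2$. For $x\in\Delta$, Lemmas 7 and 11 give
$$[f(x)]\le f(x)^*\Big(\int_\Delta H\Big)f(x)\to0.$$
This contradicts $[f]\to1$.

Assume first that $\tau$ is bounded. Enlarge $a$ so that $\tau([a,\infty))\le1$ and $[f(a)]>0$, and put $\xi=f(a)/[f(a)]^{1/2}$. By (16) and Lemma 11, $\xi^*\Omega(a,b)\xi$ is bounded in $b$. Choose $\eta$ with $[\eta]=-1$ and $\eta^*G\xi=0$. Then
$$\xi^*\Omega(a,b)\xi-\eta^*\Omega(a,b)\eta=\operatorname{tr}G^{-1}\Omega(a,b)$$
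is bounded too. Hence $\Omega(a,b)$ is bounded. This proves Part 2.

If instead $\tau$ is unbounded, (16) allows us to apply Theorem 5. Put $m_k^\pm=\mu_1^\pm(\Omega_{k-1}+\Omega_k)$. We get $\sum m_k^+<\infty$, and (15) gives $m_k^-\le m_k^++2$. So the series in (3), which is $\sum m_k^+m_k^-$, converges.

Conversely, suppose this series converges. By (15) and monotonicity, the numbers $\mu_1^\pm(\Omega_k)$ are bounded and
$$\mu_1^+(\Omega_k)+\mu_1^-(\Omega_k)\ge1.\tag{17}$$
So Theorem 5 applies with $j=1$ and $\gamma=\frac12$. Since $m_k^++m_k^-\ge2$, the numbers $\min(m_k^+,m_k^-)$ are summable.

By (17) and monotonicity, $m_k^\pm$ and $m_{k+1}^\mp$ cannot both be less than $\frac12$. So the minimum is attained for the same sign for all large $k$, say the sign $+$. Then $\sum m_k^+<\infty$ and $\sum m_k^-=\infty$. Theorem 5 gives $e_+=1$ and $e_-=0$.

Finally, (17) gives $\operatorname{tr}G^{-1}\Omega_k\le-1+2m_k^+$. As $\tau([x_k,x_{k+1}])=1$, it follows that $\int_0^x\operatorname{tr}G^{-1}H\to-\infty$. ∎
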